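\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\usepackage{shuffle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Cyclic sums and loop invariants of iterated integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
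A loop invariant is a linear combination of iterated integrals whose value on a closed path in $\R^{d}$ is independent of the starting point.
We prove that, on closed paths, every such invariant is a combination of a constant, cyclic sums and signed volumes of even degree.
This settles a conjecture of Diehl, Prei{\ss} and Reizenstein in a stronger form.
We also find all cyclic sums that vanish on closed paths, and obtain a formula for the number of loop invariants in each degree.
For loops in an arbitrary Carnot group, we show that the even Lie algebra cohomology takes the place of the signed volumes.
\end{abstract}

\maketitle

\section{Introduction}

For a word $w=x_{i_{1}}\cdots x_{i_{n}}$ in the letters $x_{1},\dots,x_{d}$ and a piecewise smooth path $\gamma:[0,T]\to\R^{d}$, the iterated integral of $w$ along $\gamma$ is
\[
w(\gamma):=\int_{0<t_{1}<\cdots<t_{n}<T}d\gamma_{i_{1}}(t_{1})\cdots d\gamma_{i_{n}}(t_{n}).
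\]
By linearity we get a number $f(\gamma)$ for each $f\in A:=\R\langle x_{1},\dots,x_{d}\rangle$. The shuffle product satisfies $(f\shuffle g)(\gamma)=f(\gamma)g(\gamma)$, and we regard $A$ as a commutative algebra under this product. It is graded by the length of words. For a graded space $M$, we write $M_{n}$ for its part of degree $n$ and $M_{+}$ for its part of positive degree. Paths are taken up to translation, so that any two paths $\gamma,\gamma'$ have a concatenation $\gamma\gamma'$.

In \cite{DPR}, Diehl-Prei{\ss}-Reizenstein studied the graded subalgebras
\begin{align*}
C&:=\{f\in A\mid f(\gamma\gamma')=f(\gamma'\gamma)\text{ for all }\gamma,\gamma'\},\\
L&:=\{f\in A\mid f(\gamma\gamma')=f(\gamma'\gamma)\text{ whenever }\gamma\gamma'\text{ is closed}\}.
\end{align*}
Their elements are called conjugation invariants and loop invariants, respectively. Thus $f\in L$ means that the value of $f$ on a closed path does not depend on the starting point. They proved that $C_{+}$ is spanned by the cyclic sums
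\[
\rot(x_{i_{1}}\cdots x_{i_{n}}):=\sum_{j=1}^{n}x_{i_{j}}\cdots x_{i_{n}}x_{i_{1}}\cdots x_{i_{j-1}}\qquad(n\geq1),
\]
and that the elements of $A$ vanishing on all closed paths form the ideal
\[
S:=V\shuffle A,\qquad V:=\R x_{1}\oplus\cdots\oplus\R x_{d}.
\]
The algebra $L$ contains $S$, $C$ and the signed areas $x_{i}x_{j}-x_{j}x_{i}$. They characterized $L$ by linear equations, and conjectured that, modulo $S$, it is generated as an algebra by $C$ and the signed areas. Loop invariants and cyclic sums have also been compared in \cite{VM}, with regard to the different question of which loops they distinguish.

Our first theorem proves this conjecture, and gives a linear description of $L$. For $v_{1},\dots,v_{n}\in V$, the signed volume (see \cite{DR}) is
\[
\vol(v_{1},\dots,v_{n}):=\sum_{\sigma\in\mathfrak{S}_{n}}\sgn(\sigma)\,v_{\sigma(1)}\cdots v_{\sigma(n)}.
\]
These elements span a subspace $\Vol_{n}\subset A_{n}$ of dimension $\binom{d}{n}$. The space $\Vol_{2}$ is spanned by the signed areas.

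\begin{thm}\label{thm:loop}
For every $d\geq1$, we have
\[
L=(S+C)\oplus\bigoplus_{k\geq1}\Vol_{2k}.
\]
In particular, the algebra $L/S$ is generated by the conjugation invariants and the signed areas.
\end{thm}

For instance, a homogeneous loop invariant whose degree is odd or greater than $d$ agrees on closed paths with a linear combination of cyclic sums. The second theorem tells us how far such an expression is from being unique.

\begin{thm}\label{thm:kernel}
For every $d\geq1$, we have
\[
C\cap S=(V\shuffle C)\oplus\bigoplus_{k\geq1}\Vol_{2k+1}.
\]
\end{thm}

The third theorem treats paths which close up in a nilpotent group. Let $\ff\subset\R\langle e_{1},\dots,e_{d}\rangle$ be the free Lie algebra on generators $e_{1},\dots,e_{d}$ of degree one. A hat denotes completion with respect to the degree. By Chen \cite{Chen}, the signature
\[
\sig(\gamma):=\sum_{n\geq0}\sum_{i_{1},\dots,i_{n}}(x_{i_{1}}\cdots x_{i_{n}})(\gamma)\,e_{i_{1}}\cdots e_{i_{n}}
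\]
belongs to the group $\exp(\hat{\ff})$, and $\sig(\gamma\gamma')=\sig(\gamma)\sig(\gamma')$. Let $\fn\subset\ff$ be a graded ideal of finite codimension. We call $\gamma$ an $\fn$-closed path if $\sig(\gamma)\in\exp(\hat{\fn})$. This means that the horizontal lift of $\gamma$ to the Carnot group with Lie algebra $\ff/\fn$ is closed. Put
\begin{align*}
S_{\fn}&:=\{f\in A\mid f(\gamma)=0\text{ for all }\fn\text{-closed }\gamma\},\\
L_{\fn}&:=\{f\in A\mid f(\gamma\gamma')=f(\gamma'\gamma)\text{ whenever }\gamma\gamma'\text{ is }\fn\text{-closed}\}.
\end{align*}
For $\fn=[\ff,\ff]$ we recover $S$ and $L$, and for $\fn=\ff$ we have $L_{\fn}=C$.

\begin{thm}\label{thm:carnot}
For every graded ideal $\fn\subset\ff$ of finite codimension, there is an isomorphism of graded vector spaces
\[
L_{\fn}/(S_{\fn}+C)\cong\bigoplus_{k\geq1}H^{2k}(\ff/\fn;\R),
\]
where each cohomology group carries the grading induced by that of $\ff/\fn$.
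\end{thm}

Sections \ref{sec:loop}, \ref{sec:kernel} and \ref{sec:carnot} contain the proofs of the three theorems, in this order. The first two rest on the fact that the periodic complex of the cyclic groups is linear over the polynomial ring generated by the letters. In Section \ref{sec:applications}, we use them to determine the syzygies of $C$ over this ring and the dimensions of $(L/S)_{n}$.

\section{Proof of Theorem \ref{thm:loop}}\label{sec:loop}

\subsection{Infinitesimal criterion for invariance}

We pair power series in the $e_{i}$ with $A$ by making the words in the $e_{i}$ dual to the words in the $x_{i}$. Then $f(\gamma)=\langle\sig(\gamma),f\rangle$. A star denotes the graded dual. We use the following two classical facts.
\begin{itemize}
\item[(a)] (Chen-Chow theorem, \cite[Theorem 7.28]{FV}.) For any $g\in\exp(\hat{\ff})$ and any $n$, there is a piecewise linear path whose signature agrees with $g$ up to degree $n$.
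\item[(b)] Sending $f$ to the function $\xi\mapsto\langle\exp\xi,f\rangle$ on $\hat{\ff}$ is an isomorphism of graded algebras $A\cong\Sym(\ff^{*})$. This is the dual of the Poincar\'e-Birkhoff-Witt isomorphism $\Sym(\ff)\cong U(\ff)$; see \cite[Chapter 3]{Reu}.
\end{itemize}
We identify $A$ with $\Sym(\ff^{*})$. Then $V=\ff_{1}^{*}$, and hence $A$ is a free module over the polynomial subalgebra $P:=\Sym(V)$.

For $1\leq i\leq d$, we define a linear map $D_{i}:A\to A$ by $D_{i}(1)=0$ and
\[
D_{i}(x_{i_{1}}\cdots x_{i_{n}}):=\delta_{i,i_{n}}\,x_{i_{1}}\cdots x_{i_{n-1}}-\delta_{i,i_{1}}\,x_{i_{2}}\cdots x_{i_{n}}.
\]
For $g\in\exp(\hat{\ff})$, we have
\begin{equation}\label{eq:Di}
\langle g,D_{i}f\rangle=\langle ge_{i}-e_{i}g,f\rangle=\frac{d}{ds}\Big|_{s=0}\langle\exp(-se_{i})\,g\exp(se_{i}),f\rangle.
\end{equation}
Therefore $D_{i}$ is the derivation by which $e_{i}$ acts on $\Sym(\ff^{*})$ in the coadjoint representation. For $\fn=\ff$ and $\fn=[\ff,\ff]$, the next lemma is essentially contained in \cite[Sections 2.1 and 3.1]{DPR}, and the same argument works in general.

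\begin{lem}\label{lem:criterion}
Let $\fn\subset\ff$ be a graded ideal of finite codimension. Then $S_{\fn}$ is the kernel of the restriction map $\Sym(\ff^{*})\to\Sym(\fn^{*})$, and
\[
L_{\fn}=\{f\in A\mid D_{i}f\in S_{\fn}\text{ for all }i\},\qquad L_{\fn}/S_{\fn}=\Sym(\fn^{*})^{\ff}.
\]
\end{lem}

\begin{proof}
The ideal $\fn$ contains $\ff_{m}$ for all large $m$. So if $g\in\exp(\hat{\fn})$ and $n$ is large, the path in (a) is $\fn$-closed. It follows that $f\in S_{\fn}$ if and only if $f$ vanishes on $\exp(\hat{\fn})$, which is the first assertion.

Let $f\in L_{\fn}$, let $\gamma$ be $\fn$-closed, and let $\lambda$ be the line segment with signature $\exp(se_{i})$. The path $\lambda\lambda^{-1}\gamma$ has the same signature as $\gamma$, and therefore $f(\lambda^{-1}\gamma\lambda)=f(\gamma)$. Differentiating at $s=0$ and using \eqref{eq:Di}, we get $D_{i}f\in S_{\fn}$.

Since the $e_{i}$ generate $\ff$, the conditions $D_{i}f\in S_{\fn}$ say exactly that the restriction of $f$ to $\hat{\fn}$ is $\ff$-invariant. This restriction is a polynomial function on a finite-dimensional quotient of $\hat{\fn}$ on which $\ff$ acts nilpotently. If it is $\ff$-invariant, it is therefore invariant under conjugation by $\exp(\hat{\ff})$. As $\sig(\gamma'\gamma)$ is conjugate to $\sig(\gamma\gamma')$, we then have $f\in L_{\fn}$.
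\end{proof}

In particular, $S_{\ff}=0$ and $S_{[\ff,\ff]}=S$.

\subsection{The periodic complex}

We put $A^{0}:=A$ and $A^{1}:=A\otimes V$. Both are free graded $P$-modules, where $P$ acts on the first factor of $A^{1}$. We define degree-preserving linear maps
\begin{align*}
b&:A^{0}\to A^{1}, & b(f)&:=\sum_{i=1}^{d}D_{i}f\otimes x_{i},\\
N&:A^{1}\to A^{0}, & N(f\otimes x_{i})&:=\rot(fx_{i}).
\end{align*}
They form the periodic complex familiar from cyclic homology (see \cite[Section 2.1]{Lod}).

\begin{lem}\label{lem:exact}
We have $\ker N=\im b$, $\ker b=C$ and $\im N=C_{+}$.
\end{lem}

\begin{proof}
Lemma \ref{lem:criterion} for $\fn=\ff$ gives $\ker b=C$. For $n\geq1$, identify $A_{n}^{1}$ with $A_{n}$ by $f\otimes x_{i}\mapsto fx_{i}$, and let $t$ be the operator on $A_{n}$ which moves the first letter of a word to the end. Then
\[
b=1-t,\qquad N=1+t+\cdots+t^{n-1},\qquad t^{n}=1.
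\]
As we are in characteristic zero, the kernel of each of $b,N$ in degree $n$ is the image of the other. Finally $A_{0}^{1}=0$.
\end{proof}

The main point of the proof is the following linearity. The identity needed for $N$ is the simplest case of the cyclic shuffle product (see \cite{AGRR}).

\begin{lem}\label{lem:linear}
The maps $b$ and $N$ are $P$-linear.
\end{lem}

\begin{proof}
The $D_{i}$ are derivations which kill $V$, so $b$ is $P$-linear. Let $x,a_{1},\dots,a_{n}$ be letters, and read the subscripts of the $a_{j}$ modulo $n$. Then
\[
x\shuffle\rot(a_{1}\cdots a_{n})=\sum_{i\bmod n}\ \sum_{p=0}^{n}\underbrace{a_{i}\cdots a_{i+p-1}}_{p}\,x\,\underbrace{a_{i+p}\cdots a_{i+n-1}}_{n-p}.
\]
For fixed $j$, the terms with $i+p\equiv j\pmod n$ are the $n+1$ rotations of $xa_{j}\cdots a_{j+n-1}$. Hence
\[
x\shuffle N(a_{1}\cdots a_{n-1}\otimes a_{n})=\sum_{j=1}^{n}\rot(a_{1}\cdots a_{j-1}xa_{j}\cdots a_{n})=N\bigl((x\shuffle a_{1}\cdots a_{n-1})\otimes a_{n}\bigr).\qedhere
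\]
\end{proof}

\begin{example}
For letters $x,y,z$, we have
\[
x\shuffle N(y\otimes z)=x\shuffle(yz+zy)=\rot(xyz)+\rot(yxz)=N((x\shuffle y)\otimes z).
\]
\end{example}

For a $P$-module $M$, put $\overline{M}:=M\otimes_{P}\R$, where $V$ acts on $\R$ by zero. Thus $\overline{A^{0}}=A/S$ and $\overline{A^{1}}=(A/S)\otimes V$. By Lemma \ref{lem:linear}, $b$ and $N$ induce maps $\bar{b}$ and $\bar{N}$ between these two spaces. We put
\[
\mathcal{H}^{0}:=\ker\bar{b}/\im\bar{N},\qquad\mathcal{H}^{1}:=\ker\bar{N}/\im\bar{b}.
\]

\begin{lem}\label{lem:homology}
For $\varepsilon\in\{0,1\}$ and $n\geq0$, we have
\[
\dim\mathcal{H}_{n}^{\varepsilon}=\begin{cases}
\binom{d}{n} & n\equiv\varepsilon\pmod2,\\
0 & \text{otherwise}.
\end{cases}
\]
\end{lem}

\begin{proof}
Consider the double complex
\[
E_{p,q}:=A^{q\bmod2}\otimes\Lambda^{p}V\qquad(0\leq p\leq d,\ q\in\mathbb{Z}).
\]
The differential $E_{p,q}\to E_{p,q-1}$ is $(-1)^{p}b$ for even $q$ and $(-1)^{p}N$ for odd $q$. The differential $E_{p,q}\to E_{p-1,q}$ is the Koszul differential
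\[
m\otimes v_{1}\wedge\cdots\wedge v_{p}\mapsto\sum_{j=1}^{p}(-1)^{j-1}(v_{j}\cdot m)\otimes v_{1}\wedge\cdots\wedge\widehat{v_{j}}\wedge\cdots\wedge v_{p},
\]
where the dot is the action of $P$. The two differentials anticommute by Lemma \ref{lem:linear}. They preserve the degree if $\Lambda^{p}V$ is placed in degree $p$. Since $p$ is bounded, both spectral sequences of $E$ converge to the homology of the total complex.

We first take homology for the Koszul differential. Since $A^{0}$ and $A^{1}$ are free over $P$, only $\overline{A^{0}}$ and $\overline{A^{1}}$ remain, in the column $p=0$. So the $r$-th homology of the total complex is $\mathcal{H}^{r\bmod2}$.

We next take homology for $b$ and $N$ instead. By Lemma \ref{lem:exact}, the result at $(p,q)$ is $(C/C_{+})\otimes\Lambda^{p}V=\Lambda^{p}V$ for even $q$, and zero for odd $q$. Its part of degree $n$ lies in the single column $p=n$, so there are no further differentials. Thus the part of degree $n$ of the $r$-th homology is $\Lambda^{n}V$ if $r-n$ is even, and zero otherwise. Comparing the two computations gives the lemma.
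\end{proof}

\subsection{Signed volumes}

We define a linear map $\alpha:A\to\Lambda V$ by
\[
\alpha(x_{i_{1}}\cdots x_{i_{n}}):=x_{i_{1}}\wedge\cdots\wedge x_{i_{n}}.
\]
It sends $\vol(v_{1},\dots,v_{n})$ to $n!\,v_{1}\wedge\cdots\wedge v_{n}$, so it is injective on $\Vol_{n}$. Parts (ii) and (iii) of the next lemma come from the Pfaffian expansion of the signed volume, which goes back to de Bruijn \cite{dB} (see also \cite{DR}).

\begin{lem}\label{lem:volume}
Let $k\geq1$.
\begin{enumerate}
\item[(i)] The map $\alpha$ vanishes on $C_{2k}$, on $S_{2k}$ and on $V\shuffle C_{2k}$.
\item[(ii)] The space $\Vol_{2k}$ is contained in the algebra generated by the signed areas, and hence in $L$.
\item[(iii)] The space $\Vol_{2k+1}$ is contained in $C\cap S$.
\end{enumerate}
\end{lem}

\begin{proof}
A cycle of length $2k$ is an odd permutation, so $\alpha$ kills the cyclic sums of degree $2k$. For $v\in V$ and $f\in A_{m}$, we have
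\[
\alpha(v\shuffle f)=\sum_{j=0}^{m}(-1)^{j}\,v\wedge\alpha(f).
\]
This is zero if $m$ is odd or if $\alpha(f)=0$. We obtain (i).

Counting shuffles with their signs, we find
\[
\sum_{\sigma\in\mathfrak{S}_{2k}}\sgn(\sigma)\,(v_{\sigma(1)}v_{\sigma(2)})\shuffle(v_{\sigma(3)}\cdots v_{\sigma(2k)})=\sum_{0\leq i\leq j\leq2k-2}(-1)^{i+j}\vol(v_{1},\dots,v_{2k})=k\vol(v_{1},\dots,v_{2k}).
\]
The left-hand side belongs to $\Vol_{2}\shuffle\Vol_{2k-2}$, where $\Vol_{0}=\R$. By induction on $k$, the space $\Vol_{2k}$ lies in the algebra generated by $\Vol_{2}$. Since $D_{i}(\Vol_{2})\subset V\subset S$, Lemma \ref{lem:criterion} gives $\Vol_{2}\subset L$. This proves (ii).

In the same way,
\[
\sum_{\sigma\in\mathfrak{S}_{2k+1}}\sgn(\sigma)\,v_{\sigma(1)}\shuffle(v_{\sigma(2)}\cdots v_{\sigma(2k+1)})=\vol(v_{1},\dots,v_{2k+1}),
\]
so $\Vol_{2k+1}\subset S$. A cycle of length $2k+1$ is an even permutation, so the elements of $\Vol_{2k+1}$ are fixed by $t$ and belong to $C$. This proves (iii).
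\end{proof}

\subsection{Proof of Theorem \ref{thm:loop}}

We have $\ker\bar{b}=L/S$ by Lemma \ref{lem:criterion}, and $\im\bar{N}=(S+C_{+})/S$ by Lemma \ref{lem:exact}. Hence
\[
L_{n}/(S_{n}+C_{n})\cong\mathcal{H}_{n}^{0}\qquad(n\geq1).
\]
If $n$ is odd, this space is zero by Lemma \ref{lem:homology}. If $n\geq2$ is even, it has dimension $\binom{d}{n}=\dim\Vol_{n}$. In that case $\Vol_{n}\subset L_{n}$ by Lemma \ref{lem:volume} (ii). Moreover $\Vol_{n}\cap(S_{n}+C_{n})=0$, because $\alpha$ is injective on $\Vol_{n}$ and vanishes on $S_{n}+C_{n}$ by Lemma \ref{lem:volume} (i). It follows that
\[
L_{n}=(S_{n}+C_{n})\oplus\Vol_{n}.
\]
Together with $L_{0}=C_{0}=\R$, this gives the decomposition in Theorem \ref{thm:loop}. The assertion on generators now follows from Lemma \ref{lem:volume} (ii).

\begin{example}
Let $d=2$, and write $x,y$ for the letters. The theorem says that $L=(S+C)\oplus\R(xy-yx)$. In particular the square of the signed area is a combination of cyclic sums modulo $S$. Explicitly,
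\[
(xy-yx)\shuffle(xy-yx)=2\rot(xyxy)+2\,x\shuffle(xyy+yyx-yxy)-4\,y\shuffle xyx.
\]
\end{example}

\section{Proof of Theorem \ref{thm:kernel}}\label{sec:kernel}

By Lemmas \ref{lem:exact} and \ref{lem:linear}, we have an exact sequence of graded $P$-modules
\begin{equation}\label{eq:four}
0\to C\to A^{0}\xrightarrow{\ b\ }A^{1}\xrightarrow{\ N\ }C_{+}\to0.
\end{equation}
Since the tensor product is right exact, $N$ identifies $\overline{A^{1}}/\im\bar{b}$ with $C_{+}/(V\shuffle C_{+})$. Under this identification, $\bar{N}$ becomes the map to $A/S$ induced by the inclusion $C_{+}\subset A$. Therefore
\[
\mathcal{H}^{1}\cong(C\cap S)/(V\shuffle C_{+}).
\]

In degrees $0$ and $1$, both sides of Theorem \ref{thm:kernel} are equal to $0$ and $V$, respectively. Let $n\geq2$, so that $(V\shuffle C_{+})_{n}=V\shuffle C_{n-1}$. If $n$ is even, Lemma \ref{lem:homology} gives $(C\cap S)_{n}=V\shuffle C_{n-1}$. If $n$ is odd, it shows that $V\shuffle C_{n-1}$ has codimension $\binom{d}{n}$ in $(C\cap S)_{n}$. In that case $\Vol_{n}\subset C\cap S$ by Lemma \ref{lem:volume} (iii), and $\Vol_{n}\cap(V\shuffle C_{n-1})=0$ by Lemma \ref{lem:volume} (i). Hence
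\[
(C\cap S)_{n}=(V\shuffle C_{n-1})\oplus\Vol_{n},
\]
which completes the proof.

\section{Proof of Theorem \ref{thm:carnot}}\label{sec:carnot}

\subsection{The Weil algebra of an ideal}

We use a quotient of the Weil algebra \cite{Car}. The resulting description of the even cohomology is analogous to Quillen's description of cyclic homology by traces on a free extension \cite{Qui}. For the even homology of groups in terms of free presentations, see Emmanouil-Mikhailov \cite{EM}.

Put $\fg:=\ff/\fn$. In this section we call the grading inherited from $\ff$ the weight, to distinguish it from the cohomological degree. Choose a homogeneous basis $(\xi_{a})$ of $\ff$ which contains a basis of $\fn$. Let $(\theta^{a})$ be the dual basis of $\ff^{*}$, and let $u^{a}\in\fn^{*}$ be the restriction of $\theta^{a}$. Thus $u^{a}=0$ if $\xi_{a}\notin\fn$. We put
\[
W_{\fn}:=\Lambda(\ff^{*})\otimes\Sym(\fn^{*}),
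\]
with $\theta^{a}$ in cohomological degree $1$ and $u^{a}$ in cohomological degree $2$. This algebra is finite-dimensional in each weight. Writing $\theta=\sum_{a}\theta^{a}\xi_{a}$ and $u=\sum_{a}u^{a}\xi_{a}$, we define two weight-preserving derivations of cohomological degree $1$ by
\[
\partial\theta=-\tfrac{1}{2}[\theta,\theta],\quad\partial u=-[\theta,u],\qquad\delta\theta=u,\quad\delta u=0.
\]
The formula for $\partial u$ makes sense because $\fn$ is an ideal. A check on the generators gives $\partial^{2}=\delta^{2}=\partial\delta+\delta\partial=0$.

The map $\partial$ is the Chevalley-Eilenberg differential of $\ff$ with coefficients in $\Sym(\fn^{*})$. More generally, let $M$ be a graded subquotient of the $\ff$-module $\Sym(\ff^{*})$. We write $H^{j}(\ff;M)$ for the cohomology of $\Lambda(\ff^{*})\otimes M$, which is the graded dual of the Lie algebra homology $H_{j}(\ff;M^{*})$. Since $\ff$ is free, the trivial module has the free resolution $0\to U(\ff)\otimes\ff_{1}\to U(\ff)\to\R\to0$. Hence
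\begin{equation}\label{eq:free}
H^{j}(\ff;M)=0\qquad(j\geq2).
\end{equation}

\begin{lem}\label{lem:weil}
The cohomology of $(W_{\fn},\partial+\delta)$ is $H^{*}(\fg;\R)$.
\end{lem}

\begin{proof}
The $\theta^{a}$ with $\xi_{a}\notin\fn$ form a basis of $\fg^{*}$. They generate a subcomplex $\Lambda(\fg^{*})\subset W_{\fn}$, which is the Chevalley-Eilenberg complex of $\fg$. Filter both complexes by the number of generators in a monomial. The map $\delta$ preserves this number and $\partial$ raises it by one. So the associated graded complex of $W_{\fn}$ is $(W_{\fn},\delta)$. This is the tensor product of $(\Lambda(\fg^{*}),0)$ with the Koszul complex on the pairs $\theta^{a},u^{a}$ with $\xi_{a}\in\fn$, and the latter has cohomology $\R$. Thus the inclusion is a quasi-isomorphism on the associated graded complexes. The filtrations are finite in each weight, so it is a quasi-isomorphism.
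\end{proof}

For $k\geq1$, the derivation $\delta$ induces a map
\[
\delta_{\fn,k}:H^{1}(\ff;\Sym^{k-1}(\fn^{*}))\to H^{0}(\ff;\Sym^{k}(\fn^{*}))=\Sym^{k}(\fn^{*})^{\ff}.
\]

\begin{lem}\label{lem:coker}
For $k\geq1$, we have $\coker\delta_{\fn,k}\cong H^{2k}(\fg;\R)$. In particular, $\delta_{\ff,k}$ is surjective.
\end{lem}

\begin{proof}
Filter $W_{\fn}$ by the polynomial degree $k$ in the $u^{a}$. This filtration is finite in each weight. Its spectral sequence has first page $H^{j}(\ff;\Sym^{k}(\fn^{*}))$, in total degree $2k+j$, and the $r$-th differential changes $(k,j)$ to $(k+r,j+1-2r)$. By \eqref{eq:free}, only $j=0,1$ occur. So the maps $\delta_{\fn,k}$ are the only differentials which can be nonzero, and the cohomology in degree $2k$ is $\coker\delta_{\fn,k}$. Now apply Lemma \ref{lem:weil}. The last assertion is the case $\fg=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:carnot}}

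Let $k\geq1$. Restriction from $\ff$ to $\fn$ gives a map $W_{\ff}\to W_{\fn}$ which commutes with $\partial$ and $\delta$. So we have a commutative diagram
\[
\begin{array}{ccc}
H^{1}(\ff;\Sym^{k-1}(\ff^{*})) & \xrightarrow{\ \delta_{\ff,k}\ } & \Sym^{k}(\ff^{*})^{\ff}\\[2pt]
\big\downarrow & & \big\downarrow\\
H^{1}(\ff;\Sym^{k-1}(\fn^{*})) & \xrightarrow{\ \delta_{\fn,k}\ } & \Sym^{k}(\fn^{*})^{\ff}.
\end{array}
\]
The top map is surjective by Lemma \ref{lem:coker}. The left map is surjective by \eqref{eq:free}, applied to the kernel of the surjection $\Sym^{k-1}(\ff^{*})\to\Sym^{k-1}(\fn^{*})$. Hence the right map and the bottom map have the same image. By Lemma \ref{lem:coker}, the cokernel of the right map is $H^{2k}(\fg;\R)$.

On the other hand, Lemma \ref{lem:criterion} gives
\[
L_{\fn}/(S_{\fn}+C)\cong\bigoplus_{k\geq0}\coker\bigl(\Sym^{k}(\ff^{*})^{\ff}\to\Sym^{k}(\fn^{*})^{\ff}\bigr),
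\]
and the term $k=0$ is zero. All the maps above preserve the weight. We obtain Theorem \ref{thm:carnot}.

\begin{example}
For $\fn=[\ff,\ff]$, we have $H^{2k}(\fg;\R)=\Lambda^{2k}V$, in agreement with Theorem \ref{thm:loop}.

Next let $d=2$ and $\fn=\bigoplus_{m\geq3}\ff_{m}$. The $\fn$-closed paths are the closed plane paths of signed area zero, and $\fg$ is the Heisenberg algebra. Here $H^{2}(\fg;\R)$ is two-dimensional of weight $3$, and $H^{2k}(\fg;\R)=0$ for $k\geq2$. Thus on these paths every invariant is a combination of a constant, cyclic sums and the two integrals $\oint\gamma_{1}^{2}\,d\gamma_{2}$ and $\oint\gamma_{2}^{2}\,d\gamma_{1}$.
\end{example}

\section{Applications of Theorems \ref{thm:loop} and \ref{thm:kernel}}\label{sec:applications}

\subsection{Syzygies of conjugation invariants}

For $d\geq4$, the conjugation invariants satisfy the relation
\[
x_{1}\shuffle\vol(x_{2},x_{3},x_{4})-x_{2}\shuffle\vol(x_{1},x_{3},x_{4})+x_{3}\shuffle\vol(x_{1},x_{2},x_{4})-x_{4}\shuffle\vol(x_{1},x_{2},x_{3})=0
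\]
(see \cite{AGRR} and \cite[Section 2.3]{DPR}). We now count all the minimal relations of $C$ as a $P$-module, together with the higher syzygies. For a graded $P$-module $M$, put $T_{j}(M):=\Tor_{j}^{P}(M,\R)$.

\begin{cor}\label{cor:tor}
For $j\geq1$, there is an isomorphism of graded vector spaces
\[
T_{j}(C)\cong\bigoplus_{k\geq1}\Lambda^{j+2k+1}V,
\]
where $\Lambda^{n}V$ has degree $n$. In particular, $C$ is a free $P$-module if and only if $d\leq3$.
\end{cor}

\begin{proof}
Put $B:=\im b$, and split \eqref{eq:four} into $0\to C\to A^{0}\to B\to0$ and $0\to B\to A^{1}\to C_{+}\to0$. The modules $A^{0}$ and $A^{1}$ are free, and $\overline{B}=A/(S+C)$. Hence
\begin{align*}
T_{1}(C_{+})&\cong\ker(\overline{B}\to\overline{A^{1}})=L/(S+C),\\
T_{2}(C_{+})&\cong T_{1}(B)\cong\ker(\overline{C}\to\overline{A^{0}})=(C\cap S)/(V\shuffle C),\\
T_{j+2}(C_{+})&\cong T_{j}(C)\qquad(j\geq1).
\end{align*}
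By Theorems \ref{thm:loop} and \ref{thm:kernel}, we have
\begin{equation}\label{eq:torplus}
T_{j}(C_{+})\cong\bigoplus_{k\geq0}\Lambda^{j+2k+1}V
\end{equation}
for $j=1,2$.

Next consider $0\to C_{+}\to C\to\R\to0$. The map $C\to\R$ factors through the free module $A$, so it induces zero on $T_{j}$ for $j\geq1$. Since $T_{j+1}(\R)=\Lambda^{j+1}V$, we get exact sequences
\[
0\to\Lambda^{j+1}V\to T_{j}(C_{+})\to T_{j}(C)\to0\qquad(j\geq1).
\]
Thus \eqref{eq:torplus} for $j$ implies the formula for $T_{j}(C)$, which in turn is \eqref{eq:torplus} for $j+2$. The formula follows for all $j\geq1$ by induction. Finally, a nonnegatively graded $P$-module is free if and only if its $T_{1}$ vanishes, and $T_{1}(C)\cong\Lambda^{4}V\oplus\Lambda^{6}V\oplus\cdots$.
\end{proof}

\subsection{Dimension formula for loop invariants}

The dimension of $C_{n}$ is the number of necklaces
\[
c_{n}:=\frac{1}{n}\sum_{m\mid n}\varphi(m)\,d^{n/m}\qquad(n\geq1),
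\]
where $\varphi$ is Euler's function. We put $c_{0}:=1$.

\begin{cor}\label{cor:dim}
For $d\geq1$ and $n\geq0$, we have
\[
\dim(L/S)_{n}=\sum_{j=0}^{n}(-1)^{j}\binom{d}{j}c_{n-j}+(-1)^{n}\Bigl\lfloor\frac{n}{2}\Bigr\rfloor\binom{d}{n}.
\]
\end{cor}

\begin{proof}
Both sides are $1$ for $n=0$ and $0$ for $n=1$. Let $n\geq2$. The Euler characteristic of the Koszul complex $C\otimes\Lambda V$ in degree $n$ is
\[
\sum_{j=0}^{n}(-1)^{j}\binom{d}{j}c_{n-j}=\dim\overline{C}_{n}+\sum_{j\geq1}(-1)^{j}\dim T_{j}(C)_{n}.
\]
By Corollary \ref{cor:tor}, only the positive integers among $j=n-3,n-5,\dots$ contribute to the last sum. There are $\lfloor n/2\rfloor-1$ of them, and each contributes $(-1)^{n-1}\binom{d}{n}$. On the other hand, Theorems \ref{thm:loop} and \ref{thm:kernel} give
\[
\dim(L/S)_{n}=\dim\overline{C}_{n}+(-1)^{n}\binom{d}{n}.
\]
Eliminating $\dim\overline{C}_{n}$, we get the formula.
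\end{proof}

\begin{example}
For $d=2$, the dimensions of $(L/S)_{n}$ for $n=1,\dots,12$ are
\[
0,\ 1,\ 0,\ 1,\ 0,\ 4,\ 0,\ 10,\ 8,\ 24,\ 32,\ 84.
\]
For $d=3$ and $n=1,\dots,6$, they are $0,3,0,6,6,38$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AGRR} R. M. Adin, I. M. Gessel, V. Reiner and Y. Roichman, \emph{Cyclic quasi-symmetric functions}, Israel J. Math. \textbf{243} (2021), 437--500.

\bibitem{dB} N. G. de Bruijn, \emph{On some multiple integrals involving determinants}, J. Indian Math. Soc. \textbf{19} (1955), 133--151.

\bibitem{Car} H. Cartan, \emph{Notions d'alg\`ebre diff\'erentielle; application aux groupes de Lie et aux vari\'et\'es o\`u op\`ere un groupe de Lie}, Colloque de topologie (espaces fibr\'es), Bruxelles, 1950, 15--27.

\bibitem{Chen} K.-T. Chen, \emph{Integration of paths, geometric invariants and a generalized Baker-Hausdorff formula}, Ann. of Math. \textbf{65} (1957), 163--178.

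\bibitem{DPR} J. Diehl, R. Prei{\ss} and J. Reizenstein, \emph{Conjugation, loop and closure invariants of the iterated-integrals signature}, arXiv:2412.19670.

\bibitem{DR} J. Diehl and J. Reizenstein, \emph{Invariants of multidimensional time series based on their iterated-integral signature}, Acta Appl. Math. \textbf{164} (2019), 83--122.

\bibitem{EM} I. Emmanouil and R. Mikhailov, \emph{A limit approach to group homology}, J. Algebra \textbf{319} (2008), 1450--1461.

\bibitem{FV} P. K. Friz and N. B. Victoir, \emph{Multidimensional stochastic processes as rough paths}, Cambridge University Press, 2010.

\bibitem{Lod} J.-L. Loday, \emph{Cyclic homology}, second edition, Springer, 1998.

\bibitem{Qui} D. Quillen, \emph{Cyclic homology and algebra extensions}, $K$-Theory \textbf{3} (1989), 205--246.

\bibitem{Reu} C. Reutenauer, \emph{Free Lie algebras}, Oxford University Press, 1993.

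\bibitem{VM} \emph{The path signature as a vector measure}, preprint, arXiv:2612.48865.

\end{thebibliography}

\end{document}
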